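# A short proof of the regularity theorem for the Hamilton–Jacobi equation of the N-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Polimeni and Terracini proved that the renormalized value functions of hyperbolic, parabolic and hyperbolic-parabolic motions are viscosity solutions of the $N$-body Hamilton–Jacobi equation, that their singular sets are rectifiable, and that their regular conjugate points have Hausdorff codimension at least two. We give a short proof that treats the three types of motion at once. It uses no finite-horizon approximation, spectral theory or stable manifolds. It also shows that all conjugate points lie in countably many analytic submanifolds of codimension at least two.

## 1. Introduction

### Setting

Let $N,d\ge2$ and $m_1,\dots,m_N>0$. Put
$$X=\Big\{x\in(\mathbb R^d)^N:\sum m_ix_i=0\Big\},\qquad n=\dim X=d(N-1).$$
Norms and gradients on $X$ refer to the mass inner product. Write $x_{ij}=x_i-x_j\in\mathbb R^d$ and
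$$U(x)=\sum_{i<j}\frac{m_im_j}{|x_{ij}|},\qquad L(x,\dot x)=\tfrac12|\dot x|^2+U(x),\qquad \Omega=\{U<\infty\},\qquad\Delta=X\setminus\Omega .$$

Fix $a\in X$ and put $h=|a|^2/2$. A continuous function $v:X\to\mathbb R$ is a *viscosity solution* of
$$\tfrac12|\nabla v|^2-U=h \tag{HJ}$$
if, at every $x\in X$, we have $\frac12|p|^2\le h+U(x)$ for all $p$ in the Fréchet superdifferential $D^+v(x)$, and $\frac12|p|^2\ge h+U(x)$ for all $p$ in the subdifferential $D^-v(x)$.

Split $U=U_a+W$, where the clustered potential $U_a$ collects the pairs with $a_i=a_j$. If $a\in\Omega$, then $U_a=0$ and we put $c=0$. Otherwise let $b$ be any minimizer of $U_a$ on the unit sphere, that is, a normalized minimal central configuration. Put $c=\beta b$ with $\beta^3=\frac92U_a(b)$. The reference path is
$$r(t)=at+ct^{2/3}.$$
This covers the hyperbolic ($a\in\Omega$), parabolic ($a=0$) and hyperbolic-parabolic ($a\in\Delta\setminus\{0\}$) cases. Minimizing first over directions and then over the radius shows that, in every case,
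$$c\ \text{ is a global minimizer of }\ y\mapsto U_a(y)+\tfrac19|y|^2. \tag{1}$$
We use no other property of $c$.

Let $E$ be the separable Hilbert space of paths $u\in H^1_{\rm loc}([1,\infty),X)$ with
$$\|u\|^2=|u(1)|^2+\int_1^\infty|\dot u|^2\,dt<\infty,$$
and let $E_0=\{u\in E:u(1)=0\}$. The *renormalized action* of $\gamma=r+u$ is
$$\mathcal A(\gamma)=\int_1^\infty\Big(\tfrac12|\dot u|^2+P(t,u)\Big)dt-\langle\dot r(1),u(1)\rangle, \tag{2}$$
where
$$P(t,u)=U(r(t)+u)-t^{-2/3}U_a(c)-t^{-1}W(a)-\langle\ddot r(t),u\rangle .$$
The *value function* is
$$v(x)=\inf\{\mathcal A(\gamma):\gamma\in r+E,\ \gamma(1)=x\}.$$
A path attaining the infimum is a *minimizer from $x$*. For $x\in\Omega$, a minimizer is *degenerate* if the Hessian $\mathcal A''(\gamma):E_0\to E_0^*$ is not invertible. Define
$$\Sigma=\{x\in\Omega:\text{there are at least two minimizers from }x\},$$
$$\Gamma^*=\{x\in\Omega:\text{some minimizer from }x\text{ is degenerate}\}.$$

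This is the variational problem of [BPT]. There one writes $\gamma=r+\varphi+x-r(1)$ with $\varphi\in E_0$, and minimizes $\mathcal A_x(\varphi)-\langle a,x\rangle$, where
$$\mathcal A_x(\varphi)=\int_1^\infty\Big(\tfrac12|\dot\varphi|^2+U(\gamma)-U(r)-\langle\ddot r,\varphi\rangle\Big)dt .$$
Since $\int_1^\infty\ddot r\,dt=a-\dot r(1)$ and $W(r(t))-t^{-1}W(a)=O(t^{-4/3})$, we have
$$\mathcal A(\gamma)=\mathcal A_x(\varphi)-\langle a,x\rangle+\text{const}.$$
If $r$ itself has a collision, the counterterm $U(r)$ must be replaced by ours. That is the counterterm used in the hyperbolic-parabolic computations of [BPT].

Thus $v$ is their value function up to a constant, and $\Sigma$ is their singular (or irregular) set. Their conjugate set $\Gamma$ requires every minimizer from $x$ to be degenerate, together with an isolation condition. Since minimizers exist, $\Gamma\subset\Gamma^*$.

### Previous results

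Viscosity solutions of (HJ) were constructed by Maderna [M] and by Percino and Sánchez-Morgado [PS] for $h=0$, and by Maderna and Venturelli [MV1] for $h>0$. Polimeni and Terracini [PT] introduced the renormalized action and proved that it has minimizers. The best previous regularity result is the following.

> **Theorem (Berti, Polimeni, Terracini [BPT]).** The function $v$ is a viscosity solution of (HJ). The set $\Sigma$ and its closure are countably $\mathcal H^{n-1}$-rectifiable, and $\dim_{\mathcal H}(\Gamma\setminus\Sigma)\le n-2$.

I know of no other proof of this theorem. Uniqueness of the minimizing ray from almost every point is proved by other methods in [MV2] for the hyperbolic case, and by Yang and Zhang [YZ] for the parabolic case. Wu [W] proves the existence of minimizing motions of all three types in a unified way.

### What is new

Call a subset of $X$ *$k$-thin* if it lies in a countable union of real-analytic submanifolds of dimension at most $k$. Such a set is countably $\mathcal H^k$-rectifiable and has Hausdorff dimension at most $k$.

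> **Theorem.** For all $a$ and $c$ as above:
>
> **(i)** There is a minimizer from every $x\in X$. The function $v$ is a viscosity solution of (HJ) on all of $X$, and $|v(x)-v(y)|\le C(|x-y|+|x-y|^{1/2})$.
>
> **(ii)** The set $\Gamma^*$ is $(n-2)$-thin.
>
> **(iii)** The set $S=\Delta\cup\Sigma\cup\Gamma^*$ is closed and $(n-1)$-thin, and $v$ is real-analytic on $X\setminus S$.

Since $\overline\Sigma\subset S$ and $\Gamma\setminus\Sigma\subset\Gamma^*$, this contains the theorem of [BPT]. Part (ii) is stronger than their estimate: it includes the conjugate points in $\Sigma$, and it gives rectifiability in codimension two.

The main contribution is the proof, which makes four simplifications.

1. One change of variables replaces the separate estimates for the three types of motion.
2. One time-shift identity gives continuity and the viscosity property, including at collisions.
3. One application of the implicit function theorem shows that all extremals, degenerate or not, form an $n$-manifold. No tail problem or backward flow is needed.
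4. Conjugate points are controlled by two identities for a null vector $\psi$ of the Hessian at a minimizer:
$$\mathcal A'''[\psi,\psi,\dot\gamma]=|\dot\psi(1)|^2,\qquad \mathcal A'''[\psi,\psi,\psi]=0.$$
They replace the weighted Sturm–Liouville theory of [BPT], the differentiation of its first eigenvalue, and the local analysis adapted there from [CS, §6.6].

Several ideas are borrowed. The function space, the use of Hardy's inequality and the splitting off of a quadratic part come from [BDFT, PT]; the global quadratic lower bound also appears in [W]. Section 3 is a standard weak KAM argument, and its Hölder estimate goes back to [M, MV1]. Combining a Sard-type theorem with the fact that minimizing conjugate points are not folds is classical for cut loci [IT, CS]. The comparison of branches in Section 6 is as in [CS, BPT, YZ].

Besides textbook analysis, including Hardy's inequality and the analytic implicit function theorem in Banach spaces [D, §15], we use only the following result.

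> **Marchal's theorem** [Ma, C, FT]. For $d\ge2$, a path that minimizes $\int_{t_0}^{t_1}L\,dt$ among paths with the same endpoints and the same time interval has no collision in $(t_0,t_1)$.

## 2. The functional

For $u\in E$, the Cauchy–Schwarz and Hardy inequalities give
$$|u(t)|\le\sqrt t\,\|u\|,\qquad \|u/t\|_{L^2}\le2\|\dot u\|_{L^2}+|u(1)|. \tag{3}$$
By the first inequality, all mutual distances along a path in $r+E$ are eventually at least a positive constant times $t^{2/3}$. By the second, since $\frac12-\frac49=\frac1{18}$,
$$\int_1^\infty\Big(\frac{|\dot u|^2}2-\frac{|u|^2}{9t^2}\Big)dt\ \ge\ \tfrac1{18}\|u\|^2-|u(1)|\,\|u\|. \tag{4}$$

**Lemma 1.** *The functional $\mathcal A:r+E\to\mathbb R\cup\{+\infty\}$ is well defined and has the following properties.*

*(a) $\mathcal A(r+u)\ge\frac1{18}\|u\|^2-C(1+\|u\|)$, with $C$ uniform when $u(1)$ is bounded.*

*(b) If $\gamma_k\rightharpoonup\gamma$ weakly, then $\liminf\big(\mathcal A(\gamma_k)-\frac1{18}\|\gamma_k-\gamma\|^2\big)\ge\mathcal A(\gamma)$.*

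*(c) The set $\mathcal O\subset r+E$ of collision-free paths is open. On $\mathcal O$, the functional $\mathcal A$ is finite and analytic, and may be differentiated under the integral sign. The operator $\mathcal A''(\gamma):E_0\to E_0^*$ is Fredholm of index $0$.*

*Proof.* By (1), $\nabla U_a(c)=-\frac29c$ and $B:=D^2U_a(c)\ge-\frac29\,\mathrm{Id}$. In particular, $\ddot r=t^{-4/3}\nabla U_a(c)$. Put
$$\varepsilon=t^{-1/6},\qquad z=u/\sqrt t .$$
Both $U_a$ and $W$ are homogeneous of degree $-1$, and $U_a(y+at)=U_a(y)$. Hence
$$P=\varepsilon^4\Big[U_a(c+\varepsilon z)-U_a(c)-\langle\nabla U_a(c),\varepsilon z\rangle\Big]+\varepsilon^6\Big[W(a+\varepsilon^2c+\varepsilon^3z)-W(a)\Big]. \tag{5}$$

The right side is analytic on the open set $G\subset\mathbb R\times X$ where both brackets are finite, and $G$ contains $\{0\}\times X$. Its expansion in $\varepsilon$ is $\frac12\varepsilon^6B[z,z]+O(\varepsilon^7)$. Therefore
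$$P=\tfrac12\varepsilon^6B[z,z]+\varepsilon^7\rho(\varepsilon,z)$$
with $\rho$ analytic on $G$. Setting $\rho=+\infty$ at collisions makes $\rho:[0,1]\times X\to\mathbb R\cup\{+\infty\}$ continuous, hence bounded below on bounded sets. We obtain
$$\mathcal A(r+u)=Q(u)+R(u)-\langle\dot r(1),u(1)\rangle, \tag{6}$$
where
$$Q(u)=\frac12\int_1^\infty\Big(|\dot u|^2+\frac{B[u,u]}{t^2}\Big)dt,\qquad R(u)=\int_1^\infty\rho\Big(t^{-1/6},\frac{u(t)}{\sqrt t}\Big)\frac{dt}{t^{7/6}} .$$
The quadratic form $Q$ is bounded by (3), and it is at least the left side of (4). In $R$ the measure $t^{-7/6}dt$ is finite and $|z|\le\|u\|$. So $\mathcal A$ is well defined.

(a) By (1), the first bracket in (5) is at least $-\frac19|\varepsilon z|^2$. Since $W$ is nonnegative and is Lipschitz near $a$, we have $W(a+y)-W(a)\ge-C|y|$ for all $y$. Thus
$$P(t,u(t))\ge-\frac{|u(t)|^2}{9t^2}-Ct^{-4/3}(1+\|u\|).$$
Integrate and use (4).

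(b) Write $\gamma_k=r+u_k$ and $\gamma=r+u$. The sequence $u_k$ is bounded in $E$ and converges pointwise to $u$. Fatou's lemma gives $\liminf R(u_k)\ge R(u)$. By weak convergence and (4),
$$Q(u_k)=Q(u)+Q(u_k-u)+o(1)\ge Q(u)+\tfrac1{18}\|u_k-u\|^2+o(1).$$
The last term of (6) converges, so (b) follows.

(c) Let $r+u\in\mathcal O$, and let $K$ be the closure of the bounded curve $\{(t^{-1/6},u(t)/\sqrt t):t\ge1\}$. Taking the closure adds only points with $\varepsilon=0$, so $K$ is a compact subset of $G$.

Hence there is $\delta>0$ such that the $\delta$-neighbourhood of $K$ lies in $G$, the Cauchy estimates $|\partial_z^k\rho|\le Ck!\,\delta^{-k}$ hold on $K$, and the Taylor series in $z$ at each point of $K$ represents $\rho$ within radius $\delta$. If $\|\xi\|<\delta$, then (3) shows that $r+u+\xi\in\mathcal O$ and that the series for $R(u+\xi)$ can be integrated term by term. This proves openness, analyticity and differentiation under the integral sign.

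Finally,
$$|R''(u)[\xi,\eta]|\le C\|\eta\|\int_1^\infty\frac{|\xi(t)|}{\sqrt t}\,\frac{dt}{t^{7/6}} .$$
By dominated convergence, the integral tends to $0$ along any weakly null sequence of $\xi$'s. So $R''(u)$ is compact. Since $Q$ is coercive on $E_0$ by (4), the operator $\mathcal A'':E_0\to E_0^*$ is invertible plus compact. ∎

## 3. Proof of (i)

**Time shift.** The integrand in (2) equals $L(\gamma,\dot\gamma)-\frac d{dt}\langle\dot r,u\rangle$ plus a function of $t$ alone. Hence
$$\mathcal A(\gamma)=\lim_{T\to\infty}\Big(\int_1^TL(\gamma,\dot\gamma)\,dt-\langle\dot r(T),\gamma(T)\rangle+\kappa(T)\Big), \tag{7}$$
where $\kappa$ does not depend on $\gamma$.

Let $s>0$. Since $r(\cdot+s)-r\in E$, an $H^1_{\rm loc}$ path $\gamma$ belongs to $r+E$ if and only if $\gamma(\cdot+s)$ does. Applying (7) to both paths gives
$$\mathcal A(\gamma)=\int_1^{1+s}L\,dt+\mathcal A(\gamma(\cdot+s))-\lim_{T\to\infty}\int_T^{T+s}\big(L-\langle\dot r(T),\dot\gamma\rangle\big)dt .$$
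At infinity we have $U(\gamma)\to0$, $\dot r(T)\to a$, and $\dot\gamma(T+\cdot)\to a$ in $L^2(0,s)$. So the limit is $s(h-2h)$, and
$$\mathcal A(\gamma)=\int_1^{1+s}\big(L(\gamma,\dot\gamma)+h\big)dt+\mathcal A(\gamma(\cdot+s)). \tag{8}$$
By concatenating paths, it follows that every $\sigma\in H^1([0,s],X)$ satisfies
$$v(\sigma(0))\le\int_0^s\big(L(\sigma,\dot\sigma)+h\big)dt+v(\sigma(s)). \tag{9}$$

**Continuity.** Let $y\in X$ and $e\in\Omega$. The segment from $y$ to $y+e$ meets $\Delta$ in finitely many points. Traverse it with speed $\sqrt{2(h+U)}$. The integral in (9) is then
$$|e|\int_0^1\sqrt{2\big(h+U(y+\lambda e)\big)}\,d\lambda\le C|e|\big(1+\sqrt{U(e)}\big),$$
because $\int_0^1|y_{ij}+\lambda e_{ij}|^{-1/2}d\lambda\le4|e_{ij}|^{-1/2}$. In particular, this path is in $H^1$.

Fix $e_0$ such that the closed unit ball about $e_0$ lies in $\Omega$. Every $w\ne0$ is the sum of the two vectors $w+|w|e_0$ and $-|w|e_0$. Each has norm at most $C|w|$ and potential at most $C/|w|$. Two applications of (9) give
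$$v(y)\le v(y+w)+C\big(|w|+|w|^{1/2}\big).$$
Now $v>-\infty$ everywhere by Lemma 1(a). Also $v<\infty$ somewhere, because $r(\cdot+s)\in\mathcal O$ for large $s$. So $v$ is finite and has the stated modulus of continuity.

**Existence and compactness of minimizers.**

**Lemma 2.** *If $\gamma_k(1)\to x$ and $\mathcal A(\gamma_k)\to v(x)$, then a subsequence converges in norm to a minimizer from $x$.*

*Proof.* By Lemma 1(a), a subsequence converges weakly to some $\gamma$, and $\gamma(1)=x$. By Lemma 1(b),
$$v(x)-\tfrac1{18}\limsup\|\gamma_k-\gamma\|^2\ge\mathcal A(\gamma)\ge v(x).\qquad∎$$

In particular, minimizers exist. Since $v$ is continuous, the lemma also applies to any sequence of minimizers from points $x_k\to x$.

**Subsolution.** Let $p\in D^+v(x)$. If $x\in\Delta$, there is nothing to prove. Otherwise, (9) with $\sigma(t)=x-tp$ gives
$$s|p|^2+o(s)\le v(x)-v(x-sp)\le s\big(\tfrac12|p|^2+U(x)+h\big)+o(s).$$
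Hence $\frac12|p|^2\le h+U(x)$.

**Supersolution.** Let $x\in X$ and $p\in D^-v(x)$. Take a minimizer $\gamma$ from $x$, and put $y_s=\gamma(1+s)$. By (8) and the inequality $L+h\ge|\dot\gamma|\sqrt{2(h+U)}$,
$$v(x)-v(y_s)\ge\int_1^{1+s}(L+h)\,dt\ge|y_s-x|\min_{[1,1+s]}\sqrt{2\big(h+U(\gamma)\big)} .$$
The middle term is positive, so $y_s\ne x$. The left side is at most $(|p|+o(1))|y_s-x|$. Letting $s\to0$ gives $\frac12|p|^2\ge h+U(x)$. At a collision this says that $D^-v(x)$ is empty. This proves (i). ∎

## 4. The manifold of extremals

Define
$$\Lambda=\{\gamma\in\mathcal O:\mathcal A'(\gamma)|_{E_0}=0\},\qquad \pi:\Lambda\to X,\quad\pi(\gamma)=\gamma(1).$$
By (7), a minimizer also minimizes the ordinary action on every $[1,T]$ with fixed endpoints. Marchal's theorem therefore shows that *every minimizer from a point of $\Omega$ belongs to $\Lambda$.*

Paths with bounded support are dense in $E$. Indeed, a path $u$ orthogonal to all of them has $\ddot u=0$, hence $\dot u=0$, and then $u(1)=0$.

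For $\gamma\in\mathcal O$ and $\xi$ with bounded support, (7) gives
$$\mathcal A'(\gamma)[\xi]=\int_1^\infty\big(\langle\dot\gamma,\dot\xi\rangle+\langle\nabla U(\gamma),\xi\rangle\big)dt .$$
For all $\psi,\xi,\eta\in E$, differentiating (2) gives the absolutely convergent integrals
$$\mathcal A''(\gamma)[\psi,\xi]=\int_1^\infty\big(\langle\dot\psi,\dot\xi\rangle+D^2U(\gamma)[\psi,\xi]\big)dt,\qquad \mathcal A'''(\gamma)[\psi,\xi,\eta]=\int_1^\infty D^3U(\gamma)[\psi,\xi,\eta]\,dt .$$

Now let $\gamma\in\Lambda$. Then $\ddot\gamma=\nabla U(\gamma)$. Integration by parts and density give
$$\mathcal A'(\gamma)[\xi]=-\langle\dot\gamma(1),\xi(1)\rangle\qquad\text{for all }\xi\in E. \tag{10}$$
In the same way, for $\psi\in E$, the functional $\mathcal A''(\gamma)[\psi,\cdot]$ vanishes on $E_0$ if and only if $\psi$ is a *Jacobi field*, meaning $\ddot\psi=D^2U(\gamma)\psi$. In that case
$$\mathcal A''(\gamma)[\psi,\xi]=-\langle\dot\psi(1),\xi(1)\rangle\qquad\text{for all }\xi\in E. \tag{11}$$

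**Lemma 3.** *The set $\Lambda$ is a second countable analytic submanifold of $r+E$ of dimension $n$. Its tangent space $T_\gamma\Lambda$ consists of the Jacobi fields in $E$. A minimizer $\gamma\in\Lambda$ is degenerate if and only if it is a critical point of $\pi$.*

*Proof.* Consider the analytic map $F:\mathcal O\to E_0^*$ given by $F(\gamma)=\mathcal A'(\gamma)|_{E_0}$. Since $E_0$ has codimension $n$ in $E$, Lemma 1(c) shows that $F'(\gamma):E\to E_0^*$ is Fredholm of index $n$.

Let $\gamma\in\Lambda$, and suppose $\psi\in E_0$ annihilates the range of $F'(\gamma)$. Then $\mathcal A''(\gamma)[\psi,\cdot]$ vanishes on all of $E$. So $\psi$ is a Jacobi field, and (11) gives $\dot\psi(1)=0$. Since also $\psi(1)=0$, we get $\psi=0$.

Thus $F'(\gamma)$ is onto, and the implicit function theorem gives the first two assertions. Finally, $\ker d\pi_\gamma=T_\gamma\Lambda\cap E_0$ is the kernel of the index-zero operator $\mathcal A''(\gamma):E_0\to E_0^*$. ∎

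**Lemma 4.** *Let $\gamma\in\Lambda$ and $0\ne\psi\in\ker d\pi_\gamma$. Then $\dot\gamma\in T_\gamma\Lambda$ and*
$$\mathcal A'''(\gamma)[\psi,\psi,\dot\gamma]=|\dot\psi(1)|^2>0. \tag{12}$$
*If $\gamma$ is a minimizer, then also*
$$\mathcal A'''(\gamma)[\psi,\psi,\psi]=0. \tag{13}$$

*Proof.* We have $\dot\gamma\in E$ because $\ddot\gamma=\nabla U(\gamma)=O(t^{-4/3})$. Differentiating Newton's equation shows that $\dot\gamma$ is a Jacobi field.

Put $f=D^2U(\gamma)[\psi,\psi]-|\dot\psi|^2$. The Jacobi equation for $\psi$ gives $\dot f=D^3U(\gamma)[\psi,\psi,\dot\gamma]$. Both $f$ and $\dot f$ are integrable, so $f\to0$ at infinity. Since $\psi(1)=0$,
$$\mathcal A'''(\gamma)[\psi,\psi,\dot\gamma]=-f(1)=|\dot\psi(1)|^2 .$$
This is positive, since a Jacobi field with $\psi(1)=\dot\psi(1)=0$ vanishes identically.

If $\gamma$ is a minimizer, the function $s\mapsto\mathcal A(\gamma+s\psi)$ has a minimum at $0$, where its second derivative vanishes. Its third derivative must then vanish too. ∎

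## 5. Proof of (ii)

We need the standard analytic form of Sard's theorem, and include its short proof.

**Lemma 5.** *Let $M$ be a second countable finite-dimensional analytic manifold, let $f:M\to X$ be analytic, and let $k\ge0$. Then $f(\{\operatorname{rank}df\le k\})$ is $k$-thin.*

*Proof.* We use induction on $m=\dim M$, and may assume that $M$ is a connected open subset of $\mathbb R^m$. If $df\equiv0$, in particular if $m=0$, the image is a point.

Otherwise let $j$ be the maximal rank of $df$, and let $\mu$ be a $j\times j$ minor that is not identically zero. On $\{\mu\ne0\}$ the rank is constantly $j$. If $j>k$, this set contributes nothing. If $j\le k$, its image is $k$-thin by the constant rank theorem.

At a zero of $\mu$, some derivative of $\mu$ is nonzero, by analyticity. Choosing one of lowest order shows that the point lies on one of the countably many hypersurfaces $\{\partial^\alpha\mu=0,\ d(\partial^\alpha\mu)\ne0\}$. Restricting $f$ to a hypersurface does not increase its rank, so the induction hypothesis applies. ∎

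By Lemma 3, $\Gamma^*$ is the image under $\pi$ of the minimizers at which $\operatorname{rank}d\pi\le n-1$. Those with rank at most $n-2$ have an $(n-2)$-thin image by Lemma 5.

The points of rank $n-1$ are covered by countably many analytic charts $q\mapsto\gamma_q$ of $\Lambda$ in which
$$\pi(\gamma_q)=q_1e_1+\dots+q_{n-1}e_{n-1}+g(q)\,e_n$$
for some basis $e_1,\dots,e_n$ of $X$. To obtain such a chart, take $n-1$ components of $\pi$ with independent differentials as the first coordinates. In this chart, the critical set of $\pi$ is
$$Z=\{\partial_ng=0\}.$$

Fix a point $\gamma$ of $Z$, and let $\psi\in E_0$ be the value of $\partial_n\gamma_q$ at that point. It spans $\ker d\pi_\gamma$. By the definition of $\Lambda$,
$$\mathcal A'(\gamma_q)[\psi]=0\quad\text{for all }q .$$
Apply $\partial_i\partial_n$, keeping $\psi$ fixed, and evaluate at the chosen point. Using (11), we get
$$\mathcal A'''(\gamma)[\psi,\psi,\partial_i\gamma_q]=-\mathcal A''(\gamma)[\psi,\partial_i\partial_n\gamma_q]=\langle\dot\psi(1),e_n\rangle\,\partial_i\partial_ng .$$
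In other words, as linear forms on $T_\gamma\Lambda$,
$$\mathcal A'''(\gamma)[\psi,\psi,\cdot\,]=\langle\dot\psi(1),e_n\rangle\,d(\partial_ng).$$

By (12), the left side is nonzero. So $d(\partial_ng)\ne0$ at every point of $Z$, and $Z$ is an analytic hypersurface with
$$T_\gamma Z=\{\xi\in T_\gamma\Lambda:\mathcal A'''(\gamma)[\psi,\psi,\xi]=0\}.$$

If $\gamma\in Z$ is a minimizer, then (13) says that $\psi\in T_\gamma Z$. Since $d\pi_\gamma\psi=0$ and $\dim Z=n-1$, the restriction $\pi|_Z$ has rank at most $n-2$ at $\gamma$. By Lemma 5 applied to $\pi|_Z$, the minimizers in $Z$ have an $(n-2)$-thin image. Taking the union over the charts proves (ii). ∎

## 6. Proof of (iii)

Cover the regular points of $\pi$ by countably many open sets $V_i\subset\Lambda$, on each of which $\pi$ is an analytic diffeomorphism onto an open subset of $\Omega$. Denote its inverse by $x\mapsto\gamma_i^x$, and put $v_i(x)=\mathcal A(\gamma_i^x)$. Each $v_i$ is analytic, and (10) gives
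$$\nabla v_i(x)=-\dot\gamma_i^x(1).$$

**$S$ is thin.** Let $x\in\Sigma\setminus\Gamma^*$. There are two distinct nondegenerate minimizers from $x$, say $\gamma_i^x$ and $\gamma_j^x$. They have the same action. Their initial velocities differ, by uniqueness for Newton's equation. Hence
$$\Sigma\setminus\Gamma^*\subset\bigcup_{i,j}\{x\in\pi(V_i)\cap\pi(V_j):v_i(x)=v_j(x),\ \nabla v_i(x)\ne\nabla v_j(x)\}.$$
The right side is a countable union of analytic hypersurfaces. The set $\Delta$ is a finite union of proper subspaces. Together with (ii), this shows that $S$ is $(n-1)$-thin.

**$S$ is closed, and $v$ is analytic outside it.** Let $x\notin S$. The minimizer from $x$ is unique and nondegenerate, so it lies in some $V_i$. By Lemma 2, for all $y$ near $x$, every minimizer from $y$ lies in $V_i$. It therefore equals $\gamma_i^y$, so it is unique and nondegenerate. Thus a neighbourhood of $x$ is disjoint from $S$, and $v=v_i$ on it. This completes the proof of the Theorem. ∎

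## 7. Two remarks

**The set $\Sigma$ is exactly the set of points of $\Omega$ where $v$ is not differentiable.** Let $\gamma$ be a minimizer from $x\in\Omega$, and regard $w\in X$ as a constant path. Then $v(x+w)\le\mathcal A(\gamma+w)$, so (10) gives $-\dot\gamma(1)\in D^+v(x)$. Two distinct minimizers therefore rule out differentiability.

If $\gamma$ is unique, minimizers $\gamma_w$ from $x+w$ converge to $\gamma$ as $w\to0$, by Lemma 2. Then
$$v(x+w)-v(x)\ge\mathcal A(\gamma_w)-\mathcal A(\gamma_w-w)=-\langle\dot\gamma(1),w\rangle+o(|w|),$$
so $v$ is differentiable at $x$.

**The dimensions in (ii) and (iii) cannot be lowered in general.** Let $N=2$. Then $X\cong\mathbb R^d$, and $r$ runs along a half-line from the origin. A minimizer from a point of the opposite open half-line must leave the axis, since it has no collision. Its images under the orthogonal maps fixing the axis pointwise are also minimizers.

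For $d=2$, this shows that $\Sigma$ contains a half-line, which has dimension $n-1$. For $d=3$, we obtain a circle of minimizers from each such point, so $\pi$ is not locally injective at them. Then $\Gamma^*$ contains a half-line, which has dimension $n-2$.
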